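# A convex theory of optimal design for regression with stationary correlated errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal designs for best linear unbiased estimation in regression with stationary, short-range dependent errors, when the observation region grows in proportion to the sample size. For a fixed sample size this problem is not convex. We prove that its limit is convex, for arbitrary smooth regression functions and a broad class of covariances in any dimension. The covariance enters through one concave function $g$: no design with limiting density $p$ has more information than $\int g(p)ff^T$, and least squares with diagonal weights attains this bound. This gives an equivalence theorem of Kiefer–Wolfowitz type. For Gaussian errors the optimum can be reached without knowing the covariance. For Matérn kernels and other Gaussian mixtures we find the optimal designs on an interval explicitly, and we show that triangular grids are more than 99% efficient in the plane.

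## 1 Introduction

For uncorrelated observations the information matrix is linear in the design measure. Optimal design is then a convex problem, whose solutions are characterized by the equivalence theorem of Kiefer and Wolfowitz (1960). Correlation destroys this structure, because the value of an observation depends on where all the others are taken.

Two asymptotic approaches are in use. In that of Sacks and Ylvisaker (1966) the region and the covariance kernel are fixed. For triangular kernels on an interval, Dette, Pepelyshev and Zhigljavsky (2016) showed that simple modifications of least squares reach the precision of the continuous time best linear unbiased estimator (BLUE). They use signed weights for one parameter and matrix weights for several [see also Dette, Konstantinou and Zhigljavsky (2017)]. In this regime all designs which become dense give the BLUE the same limiting covariance, so the choice of sites is a second order effect.

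In the approach of Bickel and Herzberg (1979) the region grows with the sample size, and the design determines the leading term of the variance. These authors computed the limiting covariance of ordinary least squares for quantile designs on an interval, and optimized it for location and straight line models [see also Bickel, Herzberg and Schilling (1981) and, for long memory, Dette et al. (2009)]. That limit is again a non-convex function of the design. Dette, Pepelyshev and Zhigljavsky (2016) identify this persistence of non-convexity as the reason why so few models have been solved. On a finite design space, Pázman, Hainy and Müller (2022) found a convex relaxation with an equivalence theorem, but exact designs need not attain its value.

We show that in the Bickel–Herzberg regime the non-convexity disappears when the sites and the linear estimator are optimized together. Consider the model
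$$
Y_i=\theta^Tf(t_i)+\varepsilon_i,\qquad \Sigma_{ij}=\mathrm{Cov}(\varepsilon_i,\varepsilon_j)=\rho\big(N^{1/d}(t_i-t_j)\big)+\sigma^2\delta_{ij},\qquad i,j=1,\dots,N. \tag{1.1}
$$
Here $\theta\in\mathbb R^m$, the errors are centered, $\rho$ is a stationary covariance function and $\sigma^2\ge0$ is a nugget. The sites $t_i$ lie in a compact set $\mathcal T\subset\mathbb R^d$ and are arbitrary, except that they must be distinct if $\sigma=0$. Let $\mathbf X$ have rows $f^T(t_i)$. The BLUE has information matrix $\mathbf M_N=\mathbf X^T\mathbf\Sigma^{-1}\mathbf X$. We also use the weighted least squares estimator (WLSE)
$$
\hat\theta_{\mathbf W}=(\mathbf X^T\mathbf W\mathbf X)^{-1}\mathbf X^T\mathbf W\mathbf Y,
$$
always with a *diagonal* matrix $\mathbf W$.

Our main result says that the best limits of $\mathbf M_N/N$ are exactly the matrices
$$
\mathbf M(p)=\int_{\mathcal T}g(p(t))\,f(t)f^T(t)\,dt, \tag{1.2}
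$$
where $p$ is a probability density and $g$ is a concave function depending only on $\rho$ and $\sigma$. The upper bound holds for all designs, however irregular or clustered, and no Markov property is needed. The results concern the leading term as $N\to\infty$. They do not cover long memory, or analytic errors without a nugget.

Section 2 develops the general theory. Section 3 gives explicit designs on an interval and in the plane. The general results are proved in Appendix A, and the explicit ones in Appendix B.

## 2 Optimal designs for stationary errors

The argument has four steps.

- *Sect. 2.1.* We define $g$ through periodic designs for the location model.
- *Sect. 2.2.* We show that $g$ determines the attainable information in every regression model.
- *Sect. 2.3.* We derive the equivalence theorem.
- *Sect. 2.4.* We remove the assumption that the covariance is known.

### 2.1 Assumptions and periodic patterns

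The set $\mathcal T$ has positive volume and a boundary of measure zero. The components of $f$ are restrictions of functions in $C_c^\infty(\mathbb R^d)$ and are linearly independent in $L^2(\mathcal T)$.

The function $\rho$ is continuous, and $|\rho(x)|\le r(|x|)$ for a non-increasing $r$ with $\int_{\mathbb R^d} r(|x|)\,dx<\infty$. The spectral density $S(\omega)=\int\rho(x)e^{-2\pi i\omega\cdot x}dx$ satisfies $S(0)>0$. In addition, **one** of the following holds.

- **(A)** $\sigma>0$ and $d\le2$.
- **(B)** $S(\omega+\eta)\le(1+C|\eta|)^C S(\omega)$ for some $C$ and all $\omega,\eta$.

Thus, on the line and in the plane, a nugget removes any further condition on $\rho$. Condition (B) allows any $d$ and any $\sigma\ge0$. It holds for Matérn kernels of every smoothness, for their tensor products and for continuous autoregressions of every order.

A *pattern* $P$ consists of points $x_1,\dots,x_n\in\mathbb R^d$ with real weights $w_1,\dots,w_n$, repeated periodically along a lattice $\Lambda$ with cell volume $V$. Its intensity, mean weight and variance per unit volume are
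$$
\lambda_P=\frac nV,\qquad a_P=\frac1V\sum_iw_i,\qquad v_P=\frac1V\Big(\sigma^2\sum_iw_i^2+\sum_{i,j}\sum_{k\in\Lambda}w_iw_j\,\rho(x_i-x_j+k)\Big).
$$
The periodization of $\rho$ has non-negative Fourier coefficients, the constant one being $S(0)/V$. Hence
$$
v_P\ge S(0)\,a_P^2. \tag{2.1}
$$
Put $g(0)=0$ and, for $\lambda>0$,
$$
g(\lambda)=\sup\{a_P^2/v_P:\ \lambda_P\le\lambda,\ a_P\ne0\}. \tag{2.2}
$$

Let $J(\ell,n)$ be the supremum of the information $\mathbf 1^T\mathbf\Sigma^{-1}\mathbf 1$ about a constant mean, taken over at most $n$ points $x_i\in[0,\ell]^d$, with $\Sigma_{ij}=\rho(x_i-x_j)+\sigma^2\delta_{ij}$.

**Lemma 2.1.** *The function $g$ is non-decreasing, concave, Lipschitz continuous and bounded by $1/S(0)$. For every $\lambda>0$,*
$$
\lim_{\ell\to\infty}\ell^{-d}J(\ell,\lambda\ell^d)=g(\lambda).
$$

### 2.2 The limiting information matrix

Let $\xi_N$ be the empirical distribution of $t_1,\dots,t_N$. Matrices are compared in the Loewner order, and (1.2) is used for any measurable $p\ge0$.

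**Theorem 2.1.**

*(a) Suppose that $\xi_N\to\xi$ weakly along a subsequence, and let $p$ be the density of the absolutely continuous part of $\xi$. Along this subsequence,*
$$
\limsup N^{-1}c^T\mathbf M_Nc\le c^T\mathbf M(p)c\qquad\text{for all }c\in\mathbb R^m.
$$

*(b) For every probability density $p$ on $\mathcal T$ there are designs with $\xi_N\to p(t)dt$ and diagonal matrices $\mathbf W=\mathbf W_N$ such that*
$$
N^{-1}\mathbf X^T\mathbf W\mathbf X\to\mathbf M(p),\qquad N^{-1}\mathbf X^T\mathbf W\mathbf\Sigma\mathbf W\mathbf X\to\mathbf M(p). \tag{2.3}
$$
*For these designs $\mathbf M_N/N\to\mathbf M(p)$. If $\mathbf M(p)$ is non-singular, then $N\,\mathrm{Var}(\hat\theta_{\mathbf W})\to\mathbf M^{-1}(p)$.*

The designs and weights in (b) do not depend on $f$. They are assembled from nearly optimal patterns, and the weights may have either sign. Scalar weights therefore suffice to emulate the BLUE for any number of parameters. Part (a) also shows that the atoms of a classical optimal design contribute nothing in this regime.

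### 2.3 Optimal designs and the equivalence theorem

Let $\Phi$ be a continuous, concave and non-decreasing function on the non-negative definite matrices. Examples are the $D$-criterion $(\det\mathbf M)^{1/m}$ and the $A$-criterion $1/\mathrm{tr}\,\mathbf M^{-1}$. By Lemma 2.1, the map $p\mapsto\Phi(\mathbf M(p))$ is concave. A probability density maximizing it is called *optimal*, and the maximum is denoted by $\Phi^*$.

**Theorem 2.2.**

*(a) An optimal density exists, and $\sup_{t_1,\dots,t_N}\Phi(\mathbf M_N/N)\to\Phi^*$.*

*(b) Let $p^*$ be a probability density such that $\mathbf M(p^*)$ is non-singular and $\Phi$ is differentiable there. Put $\varphi(t)=f^T(t)\nabla\Phi(\mathbf M(p^*))f(t)$. The following are equivalent.*

1. *The density $p^*$ is optimal.*
2. *$\int\varphi\, g(p)\,dt\le\int\varphi\, g(p^*)\,dt$ for every probability density $p$.*
3. *There is a constant $\kappa\ge0$ such that, for almost every $t\in\mathcal T$,*
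$$
p^*(t)\in\operatorname*{argmax}_{\lambda\ge0}\ \{\varphi(t)g(\lambda)-\kappa\lambda\}. \tag{2.4}
$$

*(c) Suppose these conditions hold and the maximizer in (2.4) is unique for almost every $t$. Then $p^*$ is the only optimal density, and every sequence of designs with $\Phi(\mathbf M_N/N)\to\Phi^*$ satisfies $\xi_N\to p^*(t)dt$.*

In particular, $p^*$ is $D$-optimal if and only if
$$
\max_p\int g(p(t))\,f^T(t)\mathbf M^{-1}(p^*)f(t)\,dt=m .
$$
Formally setting $g(\lambda)=\lambda$ gives the Kiefer–Wolfowitz condition.

### 2.4 Unknown covariance

The usual argument for ordinary least squares is that $\rho$ is unknown. To first order this ignorance costs nothing.

**Theorem 2.3.** *Let the errors be Gaussian and let $\Phi$ be the $D$- or $A$-criterion. Then the optimal matrix $\mathbf M^*=\mathbf M(p^*)$ is unique and non-singular. Given $r$, there is a randomized two-stage design with at most $N$ observations, followed by a WLSE, which does not depend on $(\rho,\sigma)$ and satisfies*
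$$
\sqrt N(\hat\theta-\theta)\to\mathcal N\big(0,(\mathbf M^*)^{-1}\big)
$$
*in distribution, for every $(\rho,\sigma)$ as in Section 2.1 with $\sigma^2\le r(0)$.*

## 3 Explicit designs for Gaussian mixtures

In addition to the assumptions of Section 2.1, suppose that
$$
\rho(x)=\int_{(0,\infty)} e^{-\pi|x|^2/s^2}\,\mu(ds) \tag{3.1}
$$
for a finite positive measure $\mu$. This covers all Matérn kernels, with or without a nugget. Under (A) it also covers $e^{-|x|^\alpha}$ for $0<\alpha\le2$ and the integrable Cauchy kernels.

### 3.1 An upper bound for $g$

Let $z_1<z_2<\cdots$ be the positive zeros of the Bessel function $J_{d/2}$. With $b_d$ the volume of the unit ball, put
$$
\Omega(z)=\Gamma(\tfrac d2)(2/z)^{d/2-1}J_{d/2-1}(z),\qquad \omega_k=\frac{2}{d\,\Omega^2(z_k)},\qquad R_\lambda=2\pi(\lambda/b_d)^{1/d}.
$$

**Theorem 3.1.** *For kernels of the form (3.1) and all $\lambda>0$,*
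$$
g(\lambda)\le\frac{\lambda}{\sigma^2+\rho(0)+\sum_{k\ge1}\omega_k\,\rho(z_k/R_\lambda)}. \tag{3.2}
$$

For equal weights the underlying energy bound is due to Cohn and de Courcy-Ireland (2018). The BLUE requires it for weights of either sign.

### 3.2 Optimal designs on an interval

For $d=1$ we have $z_k=k\pi$, $\omega_k=2$ and $R_\lambda=\pi\lambda$. Equidistant points with equal weights attain (3.2), so
$$
g(\lambda)=\frac{\lambda}{\sigma^2+\sum_{j\in\mathbb Z}\rho(j/\lambda)}. \tag{3.3}
$$
This is closely related to the optimality of the rectangle rule for variation diminishing kernels [Nguyen Thi Thieu Hoa (1987)].

**Corollary 3.1.** *Let $\mathcal T$ be an interval and let $\Phi$ be the $D$- or $A$-criterion. The function (3.3) is strictly concave. The optimal density is unique and continuous, and it is characterized by*
$$
p^*(t)=\begin{cases}(g')^{-1}\big(\kappa/\varphi(t)\big)&\text{if }\varphi(t)>\kappa\,(\sigma^2+\rho(0)),\\ 0&\text{otherwise,}\end{cases} \tag{3.4}
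$$
*where $\varphi$ is as in Theorem 2.2 and $\kappa>0$ makes $\int p^*=1$. Let $F$ be the distribution function of $p^*$. Then the sites and positive weights*
$$
t_i=F^{-1}\Big(\frac{i-1/2}{N}\Big),\qquad W_{ii}=\frac{g(p^*(t_i))}{p^*(t_i)} \tag{3.5}
$$
*give $N\,\mathrm{Var}(\hat\theta_{\mathbf W})\to\mathbf M^{-1}(p^*)$. Here $g(0)/0$ means $1/(\sigma^2+\rho(0))$.*

By Theorem 2.2(a), the procedure (3.5) is asymptotically optimal among all designs and all linear unbiased estimators. It requires no inversion of $\mathbf\Sigma$.

**Example 3.1.** For $f(t)=(1,t,\dots,t^{m-1})^T$, the function $\varphi$ is a polynomial of degree at most $2m-2$. So (3.4) has $2m-1$ unknown coefficients, whatever $N$ is. The set $\{p^*>0\}$ consists of at most $m$ intervals, which replace the $m$ support points of the classical design. For the exponential kernel $\rho(x)=e^{-\beta|x|}$,
$$
g(\lambda)=\frac{\lambda}{\sigma^2+\coth(\beta/(2\lambda))}.
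$$

**Example 3.2.** Formula (3.3) can fail outside the class (3.1). For $\rho(x)=(1-|x|)_+$ and $0<\sigma^2<1/3$, its right-hand side is smaller at $\lambda=3/2$ than at $\lambda=1$, whereas $g$ is non-decreasing. Section 2 still applies, but equidistant points are no longer optimal at every intensity.

### 3.3 Designs in the plane

Let $\Lambda_\lambda$ be the equilateral triangular lattice of intensity $\lambda$, and put
$$
g_\triangle(\lambda)=\frac{\lambda}{\sigma^2+\sum_{x\in\Lambda_\lambda}\rho(x)}.
$$

**Theorem 3.2.** *For $d=2$, every kernel (3.1) and every $\lambda>0$,*
$$
g_\triangle(\lambda)\le g(\lambda)\le1.008\,g_\triangle(\lambda).
$$

To use this, choose a step density $p$ which nearly maximizes $\Phi(\int g_\triangle(p)ff^T)$. On each step, place a triangular grid of intensity $p$ with weights $g_\triangle(p)/p$. By (A.2) below, the inverse of $N\,\mathrm{Var}(\hat\theta_{\mathbf W})$ tends to $\int g_\triangle(p)ff^T$. The asymptotic $D$- or $A$-efficiency, relative to the BLUE with the best of all designs, then exceeds $0.99$.

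For equal weights the triangular lattice is exactly optimal by the universal optimality theorem of OpenAI (2026). That result does not cover signed weights, and we do not use it. We do not know whether $g=g_\triangle$ for all kernels (3.1).

## Appendix A: Proofs of the general results

Put $L=N^{1/d}$ and $x_i=Lt_i$. For finitely many weighted points write
$$
Q(w)=\sigma^2\sum_iw_i^2+\sum_{i,j}w_iw_j\rho(x_i-x_j)=\sigma^2\sum_iw_i^2+\int|\hat w|^2S\,d\omega,
$$
where $\hat w(\omega)=\sum_jw_je^{-2\pi i\omega\cdot x_j}$. Then $J(\ell,n)$ is the supremum of $(\sum w_i)^2/Q(w)$. The letter $C$ denotes constants which may change from line to line.

The general scheme is borrowed from the theory of thermodynamic limits [Ruelle (1969)]. The averaging over cut-off functions in Section A.3 is the sliding localization of Conlon, Lieb and Yau (1988).

### A.1 Two auxiliary facts

**Lemma A.1.** *There are constants $C$ and $k$ such that*
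$$
\Big(\sum_iw_ie_i\Big)^2\le C\,Q(w)\sum_i(e_i^2+\delta). \tag{A.1}
$$
*Under (A) this holds for arbitrary numbers $e_i$, with $\delta=0$. Under (B) it holds for $e_i=e(x_i/L)$ with $e$ smooth and $L\ge1$, where $\delta=\|e\|_{C^k}^2/L^2$.*

**Proof.** Under (A) this is the Cauchy–Schwarz inequality.

Under (B) we have $S(\omega)\ge S(0)(1+C|\omega|)^{-C}$. So for a large integer $k$ and every $h\in C_c^\infty$,
$$
\Big(\sum w_ih(x_i)\Big)^2\le Q(w)\int|\hat h|^2/S\le C\,Q(w)\|h\|_{H^k}^2 .
$$
Let $\psi$ be the indicator of $\bigcup_iB(x_i,1)$ convolved with a fixed mollifier supported in the unit ball. Then $\psi(x_i)=1$, $\psi$ vanishes outside $\bigcup_iB(x_i,2)$, and its derivatives are bounded independently of the points. Take $h(x)=e(x/L)\psi(x)$. On $B(x_i,2)$ its derivatives of order at most $k$ are bounded by $C(|e_i|+\|e\|_{C^k}/L)$, which gives (A.1). $\square$

Taking $e=1$ shows that $J(\ell,n)\le Cn$.

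A *plan* is a finite family of disjoint closed boxes $E_j$ with patterns $P_j$. At scale $L$ it uses the points of $P_j$ lying in $LE_j$, with their weights. Coinciding points are merged if $\sigma=0$. The number of points is at most $L^d(\sum_j\lambda_{P_j}|E_j|+o(1))$. For continuous $u,\tilde u$,
$$
\begin{aligned}
L^{-d}\sum_iw_iu(t_i)&\to\sum_ja_{P_j}\int_{E_j}u,\\
L^{-d}\sum_{i,k}w_iw_ku(t_i)\tilde u(t_k)\Sigma_{ik}&\to\sum_jv_{P_j}\int_{E_j}u\tilde u .
\end{aligned}\tag{A.2}
$$
The first line is a Riemann sum. In the second, the pairs with $|x_i-x_k|>R$ contribute uniformly little for large $R$, by the bound $r$. The remaining pairs eventually lie in the same box, and for each difference $x_i-x_k$ they form a Riemann sum. For a fixed plan this convergence is uniform over $|\rho|\le r$ and $\sigma^2\le r(0)$.

Multiplying the weights of $P$ by $a_P/v_P$ makes both $a_P$ and $v_P$ equal to the ratio in (2.2). We call such a pattern *normalized*.

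### A.2 Proof of Lemma 2.1

Monotonicity is clear, and $g\le1/S(0)$ follows from (2.1). By (A.1) and (A.2) we have $a_P^2\le C\lambda_Pv_P$, so $g(\lambda)\le C\lambda$.

*Lower bound for $J$.* Let $\lambda=\alpha\lambda_1+(1-\alpha)\lambda_2$ with $\alpha\in[0,1]$. Divide the unit cube into slabs of volumes $\alpha$ and $1-\alpha$ and shrink them slightly. Fill them with nearly optimal normalized patterns for $\lambda_1$ and $\lambda_2$. By (A.2),
$$
\liminf\ell^{-d}J(\ell,\lambda\ell^d)\ge\alpha g(\lambda_1)+(1-\alpha)g(\lambda_2). \tag{A.3}
$$

*Upper bound for $J$.* Fix $\epsilon>0$. Take at most $\lambda\ell^d$ weighted points in $[0,\ell]^d$ with $\sum w_i\neq0$. Let $\eta$ be a smooth probability density supported in $[0,1]^d$, and let $\eta_\ell$ be its rescaling to a density on $[0,\epsilon\ell]^d$. Put $\bar w=\sum w_i\eta_\ell(\cdot-x_i)$. For $\epsilon\ell\ge1$,
$$
\|\bar w\|_2^2\le C_{\epsilon,\lambda}\,Q(w). \tag{A.4}
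$$
Under (B) this follows from $|\hat\eta(\epsilon\ell\omega)|^2\le CS(\omega)$. Under (A) it follows from
$$
\|\bar w\|_2^2\le\Big(\sum|w_i|\Big)^2\|\eta_\ell\|_2^2\le\lambda\epsilon^{-d}\|\eta\|_2^2\sum w_i^2 .
$$

Let $\ell'=(1+2\epsilon)\ell$. For each $k\in\{0,\dots,K-1\}^d$ take a copy of the weighted points shifted by $k\ell'+U_k$, where the $U_k$ are independent with density $\eta_\ell$. Repeat this configuration with period $K\ell'$. The resulting random pattern has $\lambda_P\le\lambda$ and $a_P=\ell'^{-d}\sum w_i$.

The expected covariance of one copy with all independently shifted copies is, in absolute value, at most
$$
\sum_{k\ne0}\iint|\rho(x-y+k\ell')\,\bar w(x)\bar w(y)|\,dx\,dy\le\|\bar w\|_2^2\int_{|x|\ge\epsilon\ell}|\rho| .
$$
Here we used $2|\bar w(x)\bar w(y)|\le\bar w^2(x)+\bar w^2(y)$ and the fact that the translates of $[0,(1+\epsilon)\ell]^d$ by $\ell'\mathbb Z^d$ are at least $\epsilon\ell$ apart. By (A.4) the bound is at most $\delta_\ell Q(w)$, where $\delta_\ell\to0$ does not depend on the points or weights. The covariance of a copy with its own periodic images tends to zero as $K\to\infty$.

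Some realization of $v_P$ is no larger than its expectation. Hence
$$
g(\lambda)\ge\frac{(\sum w_i)^2}{\ell'^d(1+\delta_\ell)Q(w)} .
$$
Take the supremum over the weighted points, then let $\ell\to\infty$ and $\epsilon\to0$. This gives $\limsup\ell^{-d}J(\ell,\lambda\ell^d)\le g(\lambda)$.

Together with (A.3), this proves both the limit formula and concavity. A non-decreasing concave function with $0\le g(\lambda)\le C\lambda$ is Lipschitz. $\square$

### A.3 Proof of Theorem 2.1

**Part (a).** Put $u=c^Tf$ and $w=\mathbf\Sigma^{-1}\mathbf Xc$, so that
$$
I:=c^T\mathbf M_Nc=\sum_iw_iu(t_i)=Q(w).
$$
Fix $b\in(0,1)$ and let $E=[-b/2,b/2]^d$. Choose a smooth real $\chi$ supported in $E$ with $\|\chi\|_2=1$ and $\|\chi-b^{-d/2}1_E\|_2\le b$.

*Step 1: cutting the estimator into pieces.* We construct points $s_i$ with $\max_i|s_i-t_i|\to0$ such that the weights $w^z_i=\chi(s_i-z)w_i$, placed at the original points $x_i$, satisfy
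$$
\int Q(w^z)\,dz\le(1+o(1))\,Q(w). \tag{A.5}
$$
Let $\chi^*(t)=\int\chi(z+t)\chi(z)\,dz$. The left side of (A.5) is obtained from $Q(w)$ by multiplying $\rho(x_i-x_j)$ by $\chi^*(s_i-s_j)$.

Under (B) take $s_i=t_i$. The kernel $\rho(x)\chi^*(x/L)$ has spectral density
$$
\int S(\omega-\eta/L)|\hat\chi(\eta)|^2d\eta\le S(\omega)\int(1+C|\eta|/L)^C|\hat\chi(\eta)|^2d\eta=(1+o(1))S(\omega),
$$
which proves (A.5).

Under (A) we must avoid cutting through large clusters. Let $R=L^{1/5}$, and call $x_i$ *crowded* if the closed ball $B(x_i,R)$ contains more than $N/R^3$ design points. A maximal family of crowded points with mutual distances greater than $2R$ has at most $R^3$ members. The union of the $R$-balls around all crowded points is therefore covered by at most $R^3$ balls of radius $3R$. Its projection $U_k$ on the $k$th coordinate axis has measure at most $6R^4$.

Define $\Pi:\mathbb R^d\to\mathbb R^d$ coordinatewise by
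$$
\Pi_k(x)=\int_0^{x^{(k)}}1\{y\notin U_k\}\,dy ,
$$
and put $s_i=\Pi(x_i)/L$. Then $|s_i-t_i|\le CR^4/L\to0$ and $|s_i-s_j|\le|t_i-t_j|$. Moreover, $s_i=s_j$ whenever $x_i$ is crowded and $|x_i-x_j|\le R$.

Since $d\le2$ and $\mathcal T$ is bounded,
$$
0\le1-\chi^*(s_i-s_j)\le C_\chi|t_i-t_j|^2\le C_\chi'|x_i-x_j|^d/N .
$$
Separating the terms with $|x_i-x_j|>R$ from the others, we obtain for every $i$
$$
\sum_j|\rho(x_i-x_j)|\,\big(1-\chi^*(s_i-s_j)\big)\le C'_\chi\Big(\sup_{y>R}y^dr(y)+\rho(0)R^{d-3}\Big).
$$
The right side tends to zero, because $r$ is monotone and integrable on $\mathbb R^d$. So the two sides of (A.5) differ by $o(1)\sum w_i^2$, which is $o(1)Q(w)$ since $\sigma>0$.

*Step 2: reduction to the location model.* Let $n_z$ be the number of $i$ with $s_i\in z+E$. For these $i$ put
$$
e_i^z=\chi(s_i-z)u(t_i)-b^{-d/2}u(z).
$$
Because $\|\chi\|_2=1$,
$$
I=\int\Big(b^{-d/2}u(z)\sum_iw_i^z+\sum_iw_i^ze_i^z\Big)dz. \tag{A.6}
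$$
The points carrying $w^z$ lie in a cube of side $(b+o(1))L$. Hence $(\sum_iw^z_i)^2\le J_z\,Q(w^z)$, where $J_z=J((b+o(1))L,n_z)$.

To the second sum we apply Lemma A.1. Under (B) the relevant $C^k$ norms are bounded uniformly in $z$, and $\int n_z\,dz=b^dN$, so the terms $\delta$ contribute $o(N)$. By the choice of $\chi$ and the Lipschitz continuity of $u$,
$$
\int_{s_i-E}(e_i^z)^2dz\le Cb^2+o(1)
$$
uniformly in $i$, with $C$ independent of $b$. The Cauchy–Schwarz inequality in (A.6), together with (A.5) and $Q(w)=I$, now gives
$$
\Big(\frac IN\Big)^{1/2}\le(1+o(1))\Big(\int u^2(z)\frac{J_z}{b^dN}\,dz\Big)^{1/2}+Cb+o(1). \tag{A.7}
$$

*Step 3: passing to the limit.* The empirical distribution of the $s_i$ also converges to $\xi$, so $\limsup n_z/N\le\xi(z+E)$. Lemma 2.1, the monotonicity of $J$ and the continuity of $g$ imply
$$
\limsup\frac{J_z}{b^dN}\le g\big(b^{-d}\xi(z+E)\big).
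$$
Since $J_z\le CN$ and $u$ has compact support, Fatou's lemma lets us insert this bound in (A.7). As $b\to0$, we have $b^{-d}\xi(z+E)\to p(z)$ for almost every $z$, by Lebesgue's differentiation theorem. Since $g$ is bounded and continuous, dominated convergence yields $\limsup I/N\le\int u^2g(p)$. This is (a).

**Part (b).** Fix $\epsilon>0$. Choose a step function $\tilde p=\sum_j\lambda_j1_{E_j}$ on disjoint closed cubes in $\mathcal T$ with $\int\tilde p<1$ and $\|\tilde p-p\|_1<\epsilon$. Choose normalized patterns with $\lambda_{P_j}\le\lambda_j$ and $a_{P_j}=v_{P_j}\ge g(\lambda_j)-\epsilon$. By (A.2) and the Lipschitz continuity of $g$, both matrices in (2.3) have limits within $C\epsilon$ of $\mathbf M(p)$.

The points used so far have limiting density $p_0=\sum_j\lambda_{P_j}1_{E_j}\le\tilde p$. Give the remaining points weight zero, and distribute them with density proportional to $(p-p_0)_+$. The limiting density of all $N$ points is then within $2\int(p_0-p)_+\le2\epsilon$ of $p$ in $L^1$. Letting $\epsilon\to0$ sufficiently slowly with $N$ gives (2.3) and $\xi_N\to p(t)dt$.

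The statement about $\hat\theta_{\mathbf W}$ follows from (2.3). Finally,
$$
\mathbf M_N\ge2\mathbf X^T\mathbf W\mathbf X-\mathbf X^T\mathbf W\mathbf\Sigma\mathbf W\mathbf X,
$$
and together with (a) this gives $\mathbf M_N/N\to\mathbf M(p)$. $\square$

### A.4 Proof of Theorem 2.2

(a) By Theorem 2.1(b), the lower limit of the suprema is at least $\sup_p\Phi(\mathbf M(p))$. Take designs realizing the upper limit, and pass to a subsequence along which $\xi_N$ and $\mathbf M_N/N$ converge. By Theorem 2.1(a), the upper limit is at most $\Phi(\mathbf M(p))$ for some $p\ge0$ with $\int p\le1$. Any probability density dominating this $p$ is therefore optimal.

(b) Note that $\varphi\ge0$, since $\Phi$ is non-decreasing. The concavity of $\Phi$ gives
$$
\Phi(\mathbf M(p))\le\Phi(\mathbf M(p^*))+\int\varphi\,\{g(p)-g(p^*)\}\,dt, \tag{A.8}
$$
so 2 implies 1. Conversely, the concavity of $g$ gives
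$$
\mathbf M((1-\alpha)p^*+\alpha p)\ge(1-\alpha)\mathbf M(p^*)+\alpha\mathbf M(p).
$$
If $p^*$ is optimal, $\Phi$ of the right side is at most $\Phi(\mathbf M(p^*))$, and differentiating at $\alpha=0$ gives 2. Integrating (2.4) shows that 3 implies 2.

Now assume 2. The function $a\mapsto\sup\{\int\varphi g(p):p\ge0,\ \int p\le a\}$ is finite, concave and non-decreasing, and $p^*$ attains its value at $a=1$. Let $\kappa\ge0$ be a supergradient at $1$. Then $p^*$ maximizes $\int\{\varphi g(p)-\kappa p\}$ over all integrable $p\ge0$. Replacing $p^*$ by a rational constant on an arbitrary measurable set gives (2.4).

(c) Let $p$ be the absolutely continuous part of a weak limit point of $\xi_N$. Theorem 2.1(a) gives $\Phi(\mathbf M(p))\ge\Phi^*$. By (A.8) and $\int p\le1$, the function $p$ also maximizes $\int\{\varphi g(p)-\kappa p\}$. Hence $p=p^*$ almost everywhere, and the limit has no singular part. The same argument applies to any optimal density. $\square$

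### A.5 Proof of Theorem 2.3

Let $\mathcal M$ be the set of non-negative definite matrices dominated by some $\mathbf M(p)$ with $\int p=1$. It is convex and bounded. It is closed by Theorem 2.1(b), a diagonal argument and Theorem 2.1(a). Since $\log\det\mathbf M$ and $-\mathrm{tr}\,\mathbf M^{-1}$ are strictly concave, $\Phi$ has a unique, non-singular maximizer $\mathbf M^*$ on $\mathcal M$. Every maximizing sequence converges to it.

*Candidates.* Enumerate the plans in $\mathcal T$ which have rational data and distinct points, use a limiting fraction less than one of the observations, and have a non-singular limit of $\mathbf X^T\mathbf W\mathbf X/N$. Let $\hat\theta_j$ be the WLSE of the $j$th plan and put $Z_j=\sqrt N(\hat\theta_j-\theta)$.

By (A.2), $\mathrm{Var}(Z_j)$ converges to a matrix $\mathbf V_j$, uniformly over the admissible $(\rho,\sigma)$. By the Gauss–Markov theorem and Theorem 2.1(a), $\mathbf V_j$ is non-singular and $\mathbf V_j^{-1}\in\mathcal M$. The plans in the proof of Theorem 2.1(b) can be approximated by rational ones, so $\sup_j\Phi(\mathbf V_j^{-1})=\Phi^*$. Each $\mathbf V_j$ is a known linear function, with bounded coefficients, of $\sigma^2+\rho(0)$ and the values of $\rho$ at non-zero rational lags.

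*First stage.* Enumerate these lags as $h_1,h_2,\dots$ with $|h_l|\le l$, and put $n=\lfloor\log N\rfloor$. Fix an interior point $t_0$ of $\mathcal T$ and a unit vector $e$. Observe at the rescaled sites $y_k=Lt_0+ke$ and $y_k+h_l$, for $k\le n$ and $l\le n^{1/3}$, using each distinct site once. Add an independent standard normal variable to each observation.

The mean varies by only $O(n/L)$ over these sites. So the empirical variance and covariances estimate $1+\sigma^2+\rho(0)$ and the $\rho(h_l)$ with mean squared errors $O(1/n)$, uniformly in $l$. The sum of all absolute errors is $O_P(n^{-1/6})$. Insert the estimates in $\mathbf V_j$, with zero at the other lags. The result satisfies
$$
\|\hat{\mathbf V}_j-\mathbf V_j\|\le C_j\,O_P(n^{-1/6})+\tau_{j,N},
$$
where $\tau_{j,N}\to0$, and $C_j$ and $\tau_{j,N}$ depend on the covariance only through $r$.

Each first-stage variable has covariance at most $C_jN^{-1/2}$ with $Z_j$. Because of the added noise, their covariance matrix is at least the identity. Hence
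$$
\mathbb E\,\big|\mathbb E(Z_j\mid\text{first stage})\big|^2\le C_j'n^{4/3}/N .
$$

*Second stage.* Let $K_N\to\infty$ so slowly that these errors, and the differences $\mathrm{Var}(Z_j)-\mathbf V_j$, tend to zero after summation over $j\le K_N$. Require also that each of these plans leaves room for the first stage. The sequence $K_N$ does not depend on $(\rho,\sigma)$.

Carry out the plan $\hat\jmath\le K_N$ maximizing $\Phi(\hat{\mathbf V}_j^{-1})$. Since the $\mathbf V_j^{-1}$ are uniformly bounded, this choice is well defined with probability tending to one, and $\Phi(\mathbf V_{\hat\jmath}^{-1})\to\Phi^*$ in probability. Thus $\mathbf V_{\hat\jmath}\to(\mathbf M^*)^{-1}$ in probability. Given the first stage, $Z_{\hat\jmath}$ is normal with mean $o_P(1)$ and covariance $\mathbf V_{\hat\jmath}+o_P(1)$. The theorem follows. $\square$

## Appendix B: Energy bounds with signed weights

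We use the interpolation method of Cohn and Kumar (2007) on a sphere and pass to the flat limit as in Hardin, Michaels and Saff (2019). Their arguments discard a pointwise non-negative remainder, which is not allowed for signed weights. Instead we write the remainder as a mixture of squares and apply the following inequality of Vybíral (2020).

**Lemma B.1.** *If $(h_{ij})$ is a real non-negative definite $n\times n$ matrix with constant diagonal $h_0$, then $\sum w_iw_jh_{ij}^2\ge h_0^2(\sum w_i)^2/n$ for all real $w_i$.*

**Proof.** Write $h_{ij}=v_i^Tv_j$. The symmetric matrix $\mathbf B=\sum w_iv_iv_i^T$ has rank at most $n$, so $(\mathrm{tr}\,\mathbf B)^2\le n\,\mathrm{tr}\,\mathbf B^2$. $\square$

### B.1 Proof of Theorem 3.1

*Step 1: the sphere.* Let $\nu$ be the law of the inner product of two independent uniform points on the unit sphere $\mathbb S^d$. Let $C_j$ be its orthogonal polynomials, with $C_j(1)=1$. They are positive definite kernels on $\mathbb S^d$. Put $m_j=1/\int C_j^2d\nu$ and $D_q=\sum_{j\le q}m_j$, so that $D_q\sim2q^d/d!$.

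The zeros of $C_q-C_{q+1}$ are $s_1<\dots<s_q<s_{q+1}=1$, and the first $q$ are the zeros of the Jacobi polynomial $P_q^{(d/2,d/2-1)}$. The Gauss–Radau formula with these nodes is exact for $\nu$ up to degree $2q$. Its weights are
$$
\pi_k=\Big(\sum_{j\le q}m_jC_j^2(s_k)\Big)^{-1},\qquad\text{so that }\pi_{q+1}=1/D_q .
$$

Theorem 3.1 of Cohn and Kumar (2007) states the following. If $r_1<\dots<r_n$ are the zeros of $p_n+\alpha p_{n-1}$, where the $p_j$ are monic orthogonal polynomials and $\alpha$ is real, then $\prod_{i\le k}(s-r_i)$ has positive coefficients in $p_0,\dots,p_k$ for every $k<n$. Consequently each $T_k(s)=\prod_{i\le k}(s-s_i)$ with $k\le q$ is a positive definite kernel.

Let $F(s)=e^{\beta(s-1)}$ with $\beta>0$, and let $H$ be its Hermite interpolant at the double nodes $s_1,\dots,s_q$. In Newton's form, $H$ is a positive combination of the products $T_k^2$ and $T_kT_{k+1}$. So $H$ is positive definite by Schur's theorem, and so is $H-\int H\,d\nu$.

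By the Hermite–Genocchi formula, the divided difference $F[s_1,s_1,\dots,s_q,s_q,s]$ is a positive mixture of the functions $e^{\beta as}$, $0\le a\le1$. Hence $F-H$ is a positive mixture of the squares of the positive definite kernels $T_q(s)e^{\beta as/2}$. For at most $D_q$ points $y_i\in\mathbb S^d$ and any real weights, Lemma B.1 therefore gives
$$
\sum_{i,j}w_iw_jF(y_i\cdot y_j)\ge\Big(\sum_i w_i\Big)^2\Big(\int H\,d\nu+\frac{F(1)-H(1)}{D_q}\Big)=\Big(\sum_i w_i\Big)^2\sum_{k=1}^{q+1}\pi_kF(s_k). \tag{B.1}
$$

*Step 2: the flat limit.* Let $\rho(x)=e^{-\alpha|x|^2}$ and $\sigma=0$, and fix a pattern $P$ with $\lambda_P\le\lambda$. All but a fraction $\epsilon$ of $\mathbb S^d$ can be covered by finitely many disjoint images of closed cubes, under maps which change distances by factors in $[1-\epsilon,1+\epsilon]$. Dilate by $A$ and use these maps to transfer $P$ to the sphere of radius $A$, whose area we denote by $V_A$.

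Within each piece the kernel changes by at most $C\epsilon e^{-\alpha|x-y|^2/2}$. Terms from different pieces are negligible as $A\to\infty$. Let $\epsilon\to0$ slowly. By (A.2), the number of points, the sum of the weights and the quadratic form, each divided by $V_A$, converge to $\lambda_P$, $a_P$ and $v_P$.

We can choose $q\sim R_\lambda A$ so that $D_q\sim\lambda V_A$ and $D_q$ is at least the number of points. Write the $k$th largest zero below $1$ as $\cos\vartheta_k$. By Szegő (1975, Theorems 8.1.1 and 8.1.2), $q\vartheta_k\to z_k$ and $C_j(\cos(z/j))\to\Omega(z)$ locally uniformly. Therefore
$$
\frac1{D_q}\sum_{j\le q}m_jC_j^2(\cos\vartheta_k)\to d\int_0^1\Omega^2(z_ky)\,y^{d-1}dy=\frac d2\,\Omega^2(z_k)=\frac1{\omega_k},
$$
where the integral is evaluated by Lommel's formula and $J_{d/2}(z_k)=0$.

Apply (B.1) with $\beta=2\alpha A^2$. Keep finitely many of the positive terms on the right, let $A\to\infty$, and then let the number of terms grow. This gives
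$$
\lambda v_P\ge a_P^2\Big(1+\sum_{k\ge1}\omega_ke^{-\alpha z_k^2/R_\lambda^2}\Big). \tag{B.2}
$$
Now integrate (B.2) over the mixture (3.1). By the Cauchy–Schwarz inequality, the nugget adds at least $\sigma^2a_P^2$ to $\lambda v_P$. This proves (3.2). $\square$

### B.2 Proof of Corollary 3.1

By (3.1) and $\int s\,\mu(ds)=S(0)<\infty$, the denominator in (3.3) is analytic in $|\arg\lambda|<\pi/4$. So $g$ is real analytic on $(0,\infty)$. It is concave, bounded and non-constant, hence strictly concave and strictly increasing. Its derivative decreases from $1/(\sigma^2+\rho(0))$ to $0$.

The optimal matrix is non-singular, so $\varphi>0$ on a set of positive measure. As $g$ has no maximizer, (2.4) forces $\kappa>0$. Then (2.4) is equivalent to (3.4). This formula shows that $p^*$ is continuous, and Theorem 2.2(c) gives uniqueness.

It remains to verify (2.3) for (3.5). The first limit is a Riemann sum. For the second, note that $N|t_{i+j}-t_i|\ge|j|/\max p^*$. For almost every $y\in(0,1)$ we have $p^*(F^{-1}(y))>0$, and then, with $i=\lceil yN\rceil$,
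$$
N(t_{i+j}-t_i)\to j/p^*(F^{-1}(y)).
$$
Dominated convergence gives the limit
$$
\int p^*\Big(\frac{g(p^*)}{p^*}\Big)^2\Big(\sigma^2+\sum_j\rho(j/p^*)\Big)ff^Tdt=\mathbf M(p^*).\qquad\square
$$

### B.3 Proof of Theorem 3.2

The inequality $g_\triangle\le g$ holds by definition. For the other, consider one component $e^{-\pi|x|^2/s^2}$ without a nugget. Put $\tau=1/(\lambda s^2)$ and $a=2\pi/\sqrt3$. The sum of this component over $\Lambda_\lambda$ is
$$
\Theta(\tau)=\sum_{i,j\in\mathbb Z}e^{-a\tau(i^2+ij+j^2)}.
$$
By (B.2) and (2.1), every pattern with $\lambda_P\le\lambda$ satisfies
$$
\lambda v_P\ge a_P^2\max\{B(\tau),1/\tau\},\qquad B(\tau)=1+\sum_k\omega_ke^{-z_k^2\tau/4}.
$$
It suffices to prove
$$
\Theta(\tau)\le1.008\max\{B(\tau),1/\tau\}\qquad(\tau>0), \tag{B.3}
$$
since we may then integrate over $\mu$ and add the nugget as before.

The series begins $\Theta=1+6e^{-a\tau}+6e^{-3a\tau}+6e^{-4a\tau}+12e^{-7a\tau}+\cdots$, and for $\tau\ge1/2$ it is at most $1+6e^{-a\tau}+7e^{-3a\tau}$. For $\tau\le1/2$, Poisson summation gives $\Theta(\tau)=\Theta(1/\tau)/\tau\le\Theta(2)/\tau<1.005/\tau$.

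Now let $\tau\ge1/2$. The tabulated values $z_1=3.8317\ldots$, $z_2=7.0155\ldots$, $J_0(z_1)=-0.4027\ldots$ and $J_0(z_2)=0.3001\ldots$ give
$$
B(\tau)\ge1+6.16\,e^{-3.671\tau}+11\,e^{-12.31\tau}.
$$
Using $3.671-a<0.044$ and $e^{-y}\ge1-y$, we obtain
$$
\Theta(\tau)-B(\tau)\le e^{-a\tau}(0.272\,\tau-0.16)+\big(7e^{-3a\tau}-11e^{-12.31\tau}\big).
$$
The first term is largest at $\tau=0.16/0.272+1/a$, where it is below $0.0033$. The second decreases on $[1/2,\infty)$. It is below $0.0071$ at $\tau=0.5$ and below $0.0035$ at $\tau=0.7$.

Hence $\Theta-B<0.0104<0.008/\tau$ on $[0.5,0.7]$, and $\Theta-B<0.0068<0.008\,B$ for $\tau\ge0.7$. This proves (B.3). $\square$
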